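\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\title[TC of $S^3/Q_{8m}$ via a covering space]{The topological complexity of $S^3/Q_{8m}$\\ via a covering space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Topological complexity counts the continuous rules needed to plan motions in a space. Minowa showed, by means of a spectral sequence of Farber and Mescher, that it equals $6$ for the quotient of $S^3$ by a free action of the generalized quaternion group $Q_{8m}$. We give a short proof, uniform in $m$, from a product of six mod $2$ classes of degree one on a finite covering of the square of this manifold. The same argument determines its sequential topological complexity, as conjectured by Minowa.
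\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A motion planner on a space $X$ assigns to a pair of points a path that joins them. In other words, it is a section of
\[
\Pi\colon X^{[0,1]}\to X^2,\quad \gamma\mapsto(\gamma(0),\gamma(1)).
\]
Farber's \emph{topological complexity} $\TC(X)$ \cite{F} is the least $n$ for which $\Pi$ has a continuous section on each member of some cover of $X^2$ by $n+1$ open sets. A connected manifold $X$ satisfies $\TC(X)\le 2\dim X$ \cite[Theorem 4]{F}. Costa and Farber \cite{CF} showed that, in dimension at least two, equality is decided by a power of a canonical class with local coefficients, but this power is usually hard to compute.

The quotients of $S^3$ by the generalized quaternion groups $Q_{8m}$ are a test case. The value $\TC(S^3/Q_8)=6$ is due to Miyata \cite{Miy} and Iwase and Miyata \cite{IM}, who used fibrewise LS-category and a computer calculation. Minowa \cite{Min} settled all $m$. He made the spectral sequence of Farber and Mescher \cite{FM} natural in the group, used it to find classes of degree three and $\TC$-weight three, and multiplied these classes in two cases according to the parity of $m$. The purpose of this paper is to give an elementary proof of his theorem.

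\begin{theorem}[{\cite[Theorem 1.1]{Min}}]
  \label{main}
  Let $m\ge1$, and let $Q_{8m}$ act freely on $S^3$. Then $\TC(S^3/Q_{8m})=6$.
\end{theorem}

We pass to a covering $Y$ of $(S^3/Q_{8m})^2$ with fundamental group $Q_8\times\Z/2$, built from two different embeddings of $Q_8$ in $Q_{8m}$. It is chosen so that \emph{every} class in $H^1(Y;\Z/2)$ vanishes over any open set that carries a motion planner. On the other hand, $Y$ fibres over $S^3/Q_8$ with fibre $S^3/\{\pm1\}$, and base and fibre each supply three factors of a nonzero product of such classes. The proof needs no weights, no local coefficients and no knowledge of the cohomology ring of $Q_{8m}$. It does not assume that the action is linear.

The general principle behind it is known. Lemma \ref{bound} is \v{S}varc's cup-length argument \cite{Sv}, applied to the homotopic distance between two maps in the sense of Mac\'ias-Virg\'os and Mosquera-Lois \cite{MM}. Its condition on loops is close to the definition of $\TC^{\mathcal D}$ by Farber, Grant, Lupton and Oprea \cite{FGLO}. For aspherical spaces, Grant, Lupton and Oprea \cite{GLO} and Farber and Oprea \cite{FO} obtained lower bounds from subgroups of $\pi_1(X)^2$ that meet all conjugates of the diagonal trivially. Our subgroup meets them in a group of order two that mod $2$ classes of degree one do not detect. Restriction to subgroups is also used for finite groups by Kishimoto and Minowa \cite{KM}. What we add is the choice of the covering $Y$.

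Section \ref{top pre} proves two standard facts on cup products, and Section \ref{alg pre} defines the two embeddings. Section \ref{appl} constructs $Y$ and proves Theorem \ref{main}. Section \ref{rem} treats sequential topological complexity.

\subsection*{Notation and conventions}
Cohomology is singular, with coefficients in $\Z/2$ unless others are shown. We use the presentation
\[
Q_{8m}=\langle \bx,\by\mid \bx^{2m}=\by^2,\ \by^4=1,\ \by\bx\by^{-1}=\bx^{-1}\rangle
\]
of the group of order $8m$, and write $-1$ for the central involution $\bx^{2m}=\by^2$. (The relation $\bx^{4m}=\by^2$ printed in \cite{Min} gives the group $Q_{16m}$, which is thus covered too.) We write $Q_8=\{\pm1,\pm\bi,\pm\bj,\pm\bk\}$ with $\bk=\bi\bj$.

\section{Topological preliminaries}\label{top pre}

We begin with the lower bound to be used.

\begin{lemma}
  \label{bound}
  Let $f_1,f_2\colon Y\to X$ be maps, and let $u_1,\ldots,u_n\in H^1(Y)$ have nonzero product. Suppose that each $u_l$ vanishes on every loop $\gamma$ in $Y$ for which $f_1\gamma$ and $f_2\gamma$ are freely homotopic. Then $\TC(X)\ge n$.
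\end{lemma}

\begin{proof}
  Otherwise $X^2$ is covered by open sets $U_1,\ldots,U_n$ on which $\Pi$ has sections. Put $V_l=(f_1,f_2)^{-1}(U_l)$. The section on $U_l$ gives a homotopy $f_1|_{V_l}\simeq f_2|_{V_l}$, so $u_l$ vanishes on all loops in $V_l$. Hence $u_l|_{V_l}=0$, and $u_l$ lifts to $H^1(Y,V_l)$. Then $u_1\cdots u_n$ lifts to $H^n(Y,V_1\cup\cdots\cup V_n)=H^n(Y,Y)=0$, a contradiction.
\end{proof}

The next lemma provides the nonzero products.

\begin{lemma}
  \label{triple}
  Let $N$ be a closed connected $3$-manifold with $H_1(N;\Z)\cong(\Z/2)^s$, where $s\ge1$. Then $a^2b\ne0$ for some $a,b\in H^1(N)$.
\end{lemma}

\begin{proof}
  Take $a\neq0$ in $H^1(N)=\Hom(H_1(N;\Z),\Z/2)$. It does not lift to a homomorphism into $\Z/4$, so its Bockstein $\mathrm{Sq}^1a=a^2$ is nonzero. Poincar\'e duality now gives $b$.
\end{proof}

\section{Algebraic preliminaries}\label{alg pre}

In $Q_{8m}$, the elements $\bx^m$ and $\bx^l\by$ square to $-1$ and anticommute, for any $l$. Hence the following table defines homomorphisms $\alpha,\beta\colon Q_8\to Q_{8m}$.
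\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
  q & -1 & \bi & \bj & \bk\\ \hline
  \alpha(q) & -1 & \bx^m & \by & \bx^m\by\\
  \beta(q) & -1 & \bx\by & \bx^m & \bx^{1-m}\by
\end{array}
\]
Both are injective, because every nontrivial subgroup of $Q_8$ contains $-1$.

\begin{lemma}
  \label{conj}
  Let $q\in Q_8$ and $\varepsilon\in\{\pm1\}$. If $\alpha(q)$ and $\varepsilon\beta(q)$ are conjugate in $Q_{8m}$, then $q=\pm1$ and $\varepsilon=1$.
\end{lemma}

\begin{proof}
  The homomorphism $Q_{8m}\to(\Z/2)^2$ given by $\bx\mapsto(1,0)$ and $\by\mapsto(0,1)$ kills $-1$ and is constant on conjugacy classes. For $q=\pm\bi,\pm\bj,\pm\bk$, it sends $\alpha(q)$ and $\varepsilon\beta(q)$ to
  \[
  (m,0)\ne(1,1),\qquad (0,1)\ne(m,0),\qquad (m,1)\ne(1-m,1),
  \]
  respectively. So $q=\pm1$. Then $\alpha(q)=\beta(q)$ is central, which forces $\varepsilon=1$.
\end{proof}

\section{The topological complexity of $S^3/Q_{8m}$}\label{appl}

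Fix a free action of $Q_{8m}$ on $S^3$, and put $X=S^3/Q_{8m}$. The group $K=Q_8\times\{\pm1\}$ acts freely on $S^3\times S^3$ by
\[
(q,\varepsilon)\cdot(v,w)=(\alpha(q)\,v,\ \varepsilon\beta(q)\,w).
\]
Let $Y=(S^3\times S^3)/K$, so that $\pi_1(Y)\cong K$ and $H^1(Y)=\Hom(K,\Z/2)$. The two projections of $S^3\times S^3$ induce maps $f_1,f_2\colon Y\to X$.

\begin{lemma}
  \label{loops}
  If $\gamma$ is a loop in $Y$ such that $f_1\gamma$ and $f_2\gamma$ are freely homotopic, then every class in $H^1(Y)$ vanishes on $\gamma$.
\end{lemma}

\begin{proof}
  Lift $\gamma$ to a path from $(v,w)$ to $(q,\varepsilon)\cdot(v,w)$. The free homotopy classes of $f_1\gamma$ and $f_2\gamma$ correspond to the conjugacy classes of $\alpha(q)$ and $\varepsilon\beta(q)$ in $Q_{8m}$. By Lemma \ref{conj}, $(q,\varepsilon)$ is either $(1,1)$ or $(-1,1)=(\bi,1)^2$. Every homomorphism $K\to\Z/2$ kills both.
\end{proof}

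\begin{lemma}
  \label{six}
  There are six classes in $H^1(Y)$ whose product is nonzero.
\end{lemma}

\begin{proof}
  The first projection induces a fibre bundle
  \[
  P=S^3/\{\pm1\}\longrightarrow Y\xrightarrow{\ p\ }M=S^3/\alpha(Q_8),
  \]
  namely the bundle associated with the covering $S^3\to M$ and the action of $Q_8$ on $P$ through $\beta$. Lemma \ref{triple} applies to both $M$ and $P$, since $H_1(M;\Z)\cong(\Z/2)^2$ and $H_1(P;\Z)\cong\Z/2$. In particular, $a^2b\ne0$ for some $a,b\in H^1(M)$.

  Let $t\in H^1(Y)$ be the projection $K\to\{\pm1\}\cong\Z/2$ to the second factor. On each fibre it restricts to the only nonzero class of $H^1(P)$, whose cube is nonzero by Lemma \ref{triple}. By Poincar\'e duality, $H^l(P)\cong\Z/2$ for $0\le l\le3$, so $1,t,t^2,t^3$ restrict to a basis of $H^*(P)$. By the Leray--Hirsch theorem \cite[Theorem 4D.1]{H}, they form a basis of $H^*(Y)$ as a free $H^*(M)$-module. Therefore
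  \[
  p^*(a)^2\,p^*(b)\,t^3\ne0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  By Lemma \ref{loops}, the six classes of Lemma \ref{six} satisfy the hypothesis of Lemma \ref{bound}. Hence $6\le\TC(X)\le2\dim X=6$.
\end{proof}

\section{Final remarks}\label{rem}

We first point out what is gained on the covering. The element $(1,-1)$ is a square in $Q_{8m}\times Q_{8m}$, so all of $H^1(X^2)$ vanishes on it. It is not a square in $K$, where it is detected by $t$. Thus $t$ does not come from $X^2$, and it accounts for three of the six factors.

Next, the argument extends to Rudyak's sequential topological complexity $\TC_r$ \cite{R}. This is defined like $\TC=\TC_2$, with $\Pi$ replaced by the map $X^{[0,1]}\to X^r$ that evaluates a path at $r$ equally spaced times. We obtain the values conjectured in \cite[Conjecture 6.3]{Min}.

\begin{corollary}
  For $m\ge1$, $r\ge2$ and any free action of $Q_{8m}$ on $S^3$, we have $\TC_r(S^3/Q_{8m})=3r$.
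\end{corollary}

\begin{proof}
  A section over $U\subset X^r$ makes the $r$ projections $U\to X$ homotopic. So Lemma \ref{bound} holds, with the same proof, for $\TC_r$, maps $f_1,\ldots,f_r$, and loops $\gamma$ for which all the $f_l\gamma$ are freely homotopic. Apply it to $Y\times M^{r-2}$, using $f_1,f_2$ on the factor $Y$ and the covering $M\to X$ on each remaining factor.

  Let such a loop represent $((q,\varepsilon),q_3,\ldots,q_r)\in K\times Q_8^{r-2}$. Lemma \ref{conj} gives $q=\pm1$ and $\varepsilon=1$. Each $\alpha(q_l)$ is conjugate to the central element $\alpha(q)$, so $q_l=q$. The loop thus represents a square, and all classes of degree one vanish on it. By Lemmas \ref{triple} and \ref{six} and the K\"unneth theorem, some $6+3(r-2)=3r$ classes of degree one have nonzero product. Hence $\TC_r(X)\ge3r$. The reverse inequality is the general bound $\TC_r(X)\le r\dim X$ \cite{BGRT}.
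\end{proof}

Finally, Lemma \ref{conj} depends on the existence of several conjugacy classes of elements of order four. The binary tetrahedral and binary icosahedral groups have only one such class, so our construction does not determine the topological complexity of their quotients, which include the Poincar\'e sphere.

\end{document}
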